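\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[left=2cm, right=2cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\stto}{\xrightarrow[]{\rm st}}

\begin{document}
\title{A short proof of the central limit theorem for Crump-Mode-Jagers
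processes counted with non-individual characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\cZ_t^\varphi)_{t\geq0}$ be a supercritical Crump-Mode-Jagers process
counted with a characteristic $\varphi$ that may involve finitely many
generations of descendants. We give a short, self-contained proof of the central
limit theorem of Berzunza Ojeda and Connor \cite{BC} for $\cZ_t^\varphi$. It
covers roots on the critical line, the formula for the variance and the
degenerate case. The proof uses a telescoping identity, a recursion for fourth
moments and the key renewal theorem. It needs neither the martingale central
limit theorem nor any limit theorem for branching processes, and it dispenses
with two of the five conditions that \cite{BC} places on $\varphi$.
\end{abstract}

\noindent {\sc Key words and phrases}: Central limit theorem, Crump-Mode-Jagers
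process, random characteristic, renewal theorem, uniform integrability.

\noindent {\sc MSC 2020 Subject Classifications}: 60J80; 60F05; 60K05.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a Crump-Mode-Jagers branching process (CMJ-process), a population descends
from one ancestor, and each individual bears children at ages given by its own
independent copy of a point process. Give each individual a random score
$\varphi$ that varies with its age. The total score $\cZ_t^\varphi$ at time $t$
is the process {\em counted with the characteristic} $\varphi$; see
\cite{Jagers}. The characteristic is {\em individual} if a score is determined by
the life of its owner. Scores that also involve descendants arise, for instance,
when one counts fringe trees \cite{HJ}.

The first-order growth of $\cZ_t^\varphi$ was determined by Nerman \cite{Nerman}
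and, for lattice birth times, by Gatzouras \cite{Gatzouras}. Gaussian
fluctuations were obtained by Jagers and Nerman \cite{JNsums} under implicit
conditions, by Janson and Neininger \cite{JaNe} for fragmentation trees, and by
Janson \cite{Janson} in the lattice case. Charmoy, Croydon and Hambly \cite{CCH}
allowed dependence on the progeny, with hypotheses on the counted process itself.
Iksanov, Kolesko and Meiners \cite{IKM} proved a general central limit theorem
for individual characteristics under second moment assumptions. It has since been
extended to finitely many types \cite{KKM} and, by Berzunza Ojeda and Connor
\cite{BC}, to characteristics that depend on $h$ generations of descendants.

In this paper, we give a simpler proof of the main theorem of \cite{BC}. The
original proof follows the method of \cite{IKM}. It reveals the population one
individual at a time and applies the martingale central limit theorem, whose
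conditions are checked with the law of large numbers of \cite{JNgrowth} for the
square of an auxiliary characteristic. It then takes from \cite{IKM} a
decomposition of $\cZ^\varphi$ by matrix-valued characteristics, and the limit
theorem for the roots on the critical line. We use none of these results. We
condition on a fixed generation, which leaves a sum of independent variables.

Such conditioning is a classical device; see \cite{IK} and the references there.
For CMJ-processes, the arguments closest to ours are those of \cite{JNsums, CCH},
which also split the process into independent subpopulations. The difficulty in
this approach is that it requires a Lindeberg-type condition on the whole counted
process. Our main point is that this condition follows in a few lines from second
moment assumptions on the characteristic (Lemma \ref{LemUI}), whether or not
there are roots on the critical line. Other borrowed ideas are credited at the
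end of Section \ref{SecMain}. \\

Section \ref{SecModel} sets up the model. Section \ref{SecMain} lists the
assumptions (\S\ref{SecA}, \S\ref{SecC}) and states Theorem \ref{ThmMain}
(\S\ref{SecStatement}). First and second moments are treated in Section
\ref{SecAux}. Section \ref{SecCentred} proves the limit theorem for centred
characteristics, and Section \ref{SecProof} deduces Theorem \ref{ThmMain} from it.

\paragraph{Notation.} We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and
$t^+=\max(t,0)$. The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$, and $C$ is a
finite constant that may change from line to line. For a function $f$ and a
measure $\mu$, we put $f*\mu(t)=\int f(t-x)\mu(\dd x)$. Stable convergence
$\mathcal X_t\stto\mathcal X$ means that
$\E[\one_Be^{\ii z\mathcal X_t}]\to\E[\one_Be^{\ii z\mathcal X}]$ for all
$z\in\R$ and $B\in\cF$, where $\mathcal X$ lives on an extension of
$(\Omega,\cF,\mathbb P)$; see \cite{AE}.

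%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The CMJ-process and its characteristics} \label{SecModel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Individuals are labelled by words $u\in\cI=\bigcup_{k\geq0}\N^k$. The ancestor is
the empty word $\varnothing$, the generation of $u$ is its length $|u|$, and its
children are the words $ui$, $i\in\N$. Let $(\Omega,\cF,\mathbb P)$ be the
product, over $u\in\cI$, of copies of one probability space. The coordinate
$\omega_u$ is the life of $u$. Let $\theta_u\omega=(\omega_{uv})_{v\in\cI}$, and
let $\cF_k$ be generated by the lives $\omega_u$ with $|u|<k$. Thus $\cF_0$ is
trivial.

A life determines a point process $\xi=\sum_{i=1}^N\delta_{X_i}$ on $[0,\infty)$,
with $N\leq\infty$, and we put $X_i=\infty$ for $i>N$. Birth times are given by
$S(\varnothing)=0$ and $S(ui)=S(u)+X_i\circ\theta_u$. In any sum over
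individuals, a term with $S(u)=\infty$ is zero.

Let $\mu=\E[\xi]$ be the intensity measure. If $\mu$ is lattice, we normalize its
span to be $1$, and take $\G=\mathbb Z$ with counting measure $\ell$. Otherwise
we take $\G=\R$ with Lebesgue measure $\ell$. Times range over $\G$ unless stated
otherwise, so continuity requirements are void in the lattice case.

A {\sl characteristic} is a jointly measurable map $\psi:\Omega\times\G\to\R$. We
put $\psi_u=\psi\circ\theta_u$ and
\begin{align}
\cZ_t^\psi\coloneqq\sum_{u\in\cI}\psi_u(t-S(u)).
\end{align}
Equalities between characteristics are meant almost surely at each fixed time.
This is harmless, because $S(u)$ is independent of $\theta_u$. Series and
integrals are set to $0$ on the null sets where they diverge.

We write $\E[\psi]$ for the function $t\mapsto\E[\psi(t)]$, and call $\psi$ {\sl
centred} if $\E[\psi]=0$. We call $\psi$ {\sl $h$-dependent} if it is
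$\cF_{h+1}\otimes\mathcal B(\G)$-measurable, and {\sl individual} if this holds
with $h=0$. For integrable $\psi$, integrating out the lives $\omega_u$ with
$|u|\geq k$ gives a jointly measurable version of
\begin{align}
\psi^{(k)}(t)\coloneqq\E[\psi(t)\mid\cF_k].
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main result} \label{SecMain}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Assumptions on the reproduction} \label{SecA}

Let $\hat\mu(z)=\int e^{-zx}\mu(\dd x)$. The following assumptions of \cite{BC}
are in force throughout.
\begin{enumerate}[label=(\textbf{A.\arabic*})]
\item \label{A1} $\mu(\{0\})<1$.
\item \label{A2} $\E[N]>1$.
\item \label{A3} $\hat\mu(\alpha)=1$ for some $\alpha>0$.
\item \label{A4} For some $\vartheta\in(0,\alpha/2)$, the variable
$\Xi\coloneqq\sum_{i=1}^Ne^{-\vartheta X_i}$ is in $L^2$.
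\item \label{A5} The equation $\hat\mu(\lambda)=1$ has finitely many roots with
${\rm Re}(\lambda)\geq\alpha/2$. In the lattice case, only roots with
${\rm Im}(\lambda)\in(-\pi,\pi]$ are counted.
\end{enumerate}
They imply that
\begin{align} \label{eqbeta}
\beta\coloneqq\int xe^{-\alpha x}\mu(\dd x)\in(0,\infty)
\quad\text{and}\quad \hat\mu(\gamma)<1\ \text{ for all }\gamma>\alpha.
\end{align}

Let $\Lambda$ and $\partial\Lambda$ consist of the roots in \ref{A5} with real
part larger than $\alpha/2$ and equal to $\alpha/2$, respectively. Let
$k(\lambda)$ be the multiplicity of $\lambda$. The coming generation at time
$s\geq0$ is $\mathcal C_s=\{ui:S(u)\leq s<S(ui)<\infty\}$. For
$\lambda\in\Lambda$ and $0\leq i<k(\lambda)$, put
\begin{align} \label{eqW}
W^{(i)}(\lambda)\coloneqq\lim_{s\to\infty}
\sum_{u\in\mathcal C_s}(-S(u))^ie^{-\lambda S(u)}.
\end{align}
These limits exist in $L^2$, as shown in \cite{IKM} and again in Lemma
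\ref{LemNerman}. The limit of Nerman's martingale is $W\coloneqq W^{(0)}(\alpha)$.

\subsection{Assumptions on the characteristic} \label{SecC}

Recall that $f$ is directly Riemann integrable if and only if it is continuous
almost everywhere and $\sum_{j\in\mathbb Z}\sup_{[j,j+1)}|f|<\infty$. We consider
a characteristic $\varphi$ with c\`adl\`ag paths and the following properties.
\begin{enumerate}[label=(\textbf{C.\arabic*})]
\item \label{C1} Each $\varphi(t)$ is in $L^1$, and $e^{-\alpha t}\E[\varphi(t)]$
is directly Riemann integrable.
\item \label{C2} Each $\varphi(t)$ is in $L^2$, and
$e^{-\alpha t}{\rm Var}(\varphi(t))$ is directly Riemann integrable.
\item \label{C3} Every time has a neighbourhood on which the family
$(\varphi(s)^2)_s$ is uniformly integrable.
\end{enumerate}
By compactness, the uniform integrability in \ref{C3} holds on every bounded
interval.

An {\sl admissible ordering} is an enumeration of $\cI$ in which parents precede
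their children. For example, one may list the words by increasing sum of their
letters. The next statement, from \cite{BC}, gives a meaning to $\cZ_t^\varphi$.
We reprove it in \S\ref{SecL2}.

\begin{proposition} \label{PropExist}
Let $\varphi$ be $h$-dependent and satisfy \ref{C1}-\ref{C2}. For every $t$, the
series $\cZ_t^\varphi$ converges unconditionally in $L^1$, and almost surely along
each admissible ordering.
\end{proposition}

The limiting variance is expressed through the characteristic introduced in
\cite{BC},
\begin{align} \label{eqchi}
\chi^{(\psi,h)}(t)\coloneqq\sum_{|u|\leq h}
\big(\psi_u^{(h+1-|u|)}(t-S(u))-\psi_u^{(h-|u|)}(t-S(u))\big).
\end{align}
This series converges absolutely for every $\psi$ that we use (see \S\ref{SecT}).
It is unchanged if a deterministic function is added to $\psi$.

\subsection{Statement of the theorem} \label{SecStatement}

Let $m(t)=\E[\cZ_t^{\E[\varphi]}]$ and $w(t)=e^{\alpha t/2}/(1+t^2)$. The last
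assumption is an expansion of $m$.
\begin{enumerate}[label=(\textbf{E.\arabic*})]
\item \label{E1} On $\G$ we have $m=\one_{[0,\infty)}(P+Q)+r$, where $|r|\leq Cw$
and, for some $a_{\lambda,i}\in\mathbb C$,
\begin{align}
P(t)=\sum_{\lambda\in\Lambda}\sum_{i<k(\lambda)}a_{\lambda,i}t^ie^{\lambda t},
\qquad
Q(t)=\sum_{\lambda\in\partial\Lambda}\sum_{i<k(\lambda)}a_{\lambda,i}t^ie^{\lambda t}.
\end{align}
\end{enumerate}

\begin{remark}
The functions $P$, $Q$ and $r$ are real on $\G$, as observed in \cite{IKM}.
Indeed, $(P-\bar P)+(Q-\bar Q)$ is a combination of the functions
$t^ie^{\lambda t}$ above, and it is $o(e^{\alpha t/2})$ as $t\to\infty$ because
$m$ is real. If it had a non-zero coefficient, its fastest growing terms would sum
to $t^je^{\gamma t}$, with $\gamma\geq\alpha/2$, times a trigonometric polynomial
with positive mean square on $\G$. This is impossible, so $P=\bar P$ and
$Q=\bar Q$.
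\end{remark}

The centring in the theorem is $H\coloneqq H_\Lambda+Q$, where
\begin{align} \label{eqH}
H_\Lambda(t)\coloneqq\sum_{\lambda\in\Lambda}e^{\lambda t}\sum_{i<k(\lambda)}
\sum_{j=0}^ia_{\lambda,i}\binom ij t^jW^{(i-j)}(\lambda).
\end{align}
We shall see that $\E[H_\Lambda]=P$. For $\lambda\in\partial\Lambda$ and
$0\leq i<k(\lambda)$, put
\begin{align}
R_{\lambda,i}\coloneqq\sum_{j=i}^{k(\lambda)-1}a_{\lambda,j}\binom ji
\sum_{l=1}^N(-X_l)^{j-i}e^{-\lambda X_l},
\quad\text{and let}\quad
\rho_i^2\coloneqq\sum_{\lambda\in\partial\Lambda:\,k(\lambda)>i}
\E\big[|R_{\lambda,i}-\E[R_{\lambda,i}]|^2\big].
\end{align}
Let $n$ be the largest $i$ with $\rho_i^2>0$. If there is none, let $n=-1$ and
$\rho_{-1}=0$.

\begin{theorem}[Berzunza Ojeda and Connor \cite{BC}] \label{ThmMain}
Assume \ref{A1}-\ref{A5}. Let $h\in\N_0$, and let $\varphi$ be an $h$-dependent
c\`adl\`ag characteristic for which \ref{C1}-\ref{C3} and \ref{E1} hold. There is
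a constant $\sigma\in[0,\infty)$ with the following properties.
\begin{enumerate}[label=(\textbf{\roman*})]
\item \label{Main1} If $\sigma^2=\rho_n^2=0$, there is an individual c\`adl\`ag
characteristic $\phi$ such that, for each $t\geq0$, almost surely,
\begin{align} \label{eqDeg}
\cZ_t^\varphi=H(t)+\sum_{|u|<h}\big(\varphi_u^{(h-|u|)}(t-S(u))-\phi_u(t-S(u))\big)
+\sum_{|u|=h}r(t-S(u)).
\end{align}
\item \label{Main2} Otherwise, with
$a_t^2\coloneqq\sigma^2+\rho_n^2t^{2n+1}/(2n+1)$,
\begin{align}
a_t^{-1}e^{-\alpha t/2}\big(\cZ_t^\varphi-H(t)\big)\stto(W/\beta)^{1/2}\mathcal N,
\quad\text{as } t\to\infty,\ t\in\G,
\end{align}
where $\mathcal N$ is standard normal and independent of $\cF$.
\end{enumerate}
Moreover, if $n=-1$, then
\begin{align} \label{eqSigma}
\sigma^2=\int_\G\E\big[(\chi^{(\varphi+(m-\E[H_\Lambda])*\xi,\,h)}(s))^2\big]
e^{-\alpha s}\ell(\dd s).
\end{align}
\end{theorem}

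\begin{remark}
The statement in \cite{BC} has two further hypotheses, (C.4) and (C.5), on sums of
$|\varphi_u|$ over the first $h$ generations. They serve to make the paths and the
second moment of \eqref{eqchi} c\`adl\`ag. We only need right-continuity in $L^2$,
which comes for free, so these hypotheses can be omitted.
\end{remark}

\begin{example}[fringe trees]
The motivating case in \cite{BC} is as follows. Fix a finite rooted tree $\tau$ of
height $h$, and let $\varphi(t)$ indicate that the individuals born by time $t$
form a copy of $\tau$. Then $\cZ_t^\varphi$ counts the fringe subtrees of shape
$\tau$ at time $t$. This $\varphi$ is $h$-dependent, c\`adl\`ag, bounded, and zero
for $t<0$. Hence \ref{C1}-\ref{C3} hold, and the theorem applies whenever \ref{E1}
does.
\end{example}

The proof runs as follows. With $g=m-P$, the characteristic
$\eta=\varphi+g*\xi-g$ is centred, and a telescoping sum gives
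$\cZ_t^\varphi-H(t)=\cZ_t^\eta+r(t)$ for $t\geq0$. Renewal theory gives the
variance of $\cZ_t^\eta$. After truncating $\eta$, the normalized $L^4$-norm
satisfies a contracting recursion, so the normalized squares are uniformly
integrable. Finally, given generation $k$, the variable $\cZ_t^\eta$ is, up to a
negligible term, a sum of small independent variables.

Several ingredients have earlier sources. Centring a characteristic by convolving
its mean with $\xi$, and writing Nerman's martingales as sums of centred terms,
are ideas of \cite{IKM}. The combination $\varphi+g*\xi$ appears in the variance
formulas of \cite{IKM, BC}; we start from it. Our reading of \eqref{eqchi} as a
martingale increment is in the spirit of Gordin \cite{Gordin}. Splitting into
residue classes is standard for finitely dependent sequences, and recursive bounds
on higher moments are familiar from the contraction method, as in \cite{JaNe}.

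%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary results} \label{SecAux}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Renewal theory} \label{SecRenewal}

Let $\nu=\sum_{k\geq0}\mu^{*k}$. Then $U(\dd x)=e^{-\alpha x}\nu(\dd x)$ is the
renewal measure of the law $\mu_\alpha(\dd x)=e^{-\alpha x}\mu(\dd x)$, which has
mean $\beta$ and, by \ref{A4}, finite variance. We use three classical facts; see
\cite[Chapter XI]{Feller}, and \cite[Satz 2.5.3]{Alsmeyer} for the two-sided form
of the key renewal theorem \ref{R2}.
\begin{enumerate}[label=(\textbf{R.\arabic*})]
\item \label{R1} $\sup_xU([x,x+1])<\infty$.
\item \label{R2} If $f:\G\to\R$ is directly Riemann integrable, then
$f*U(t)\to\beta^{-1}\int_\G f\,\dd\ell$ as $t\to\infty$.
\item \label{R3} $D(x)\coloneqq U([0,x])-\ell([0,x])/\beta$ has a finite limit
$D_\infty$ as $x\to\infty$, $x\in\R$.
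\end{enumerate}
(The last is \ref{R2} for
$f(x)=\one_{\{x\geq0\}}\beta^{-1}\int_{(x,\infty)}\mu_\alpha((y,\infty))\ell(\dd y)$.)

For a measurable function $f$ on $\G$, put
$\langle f\rangle\coloneqq\sum_{j\in\mathbb Z}\sup_{t\in[j,j+1)}e^{-\alpha t}|f(t)|$.
By \ref{R1}, and because a translate of $[0,1)$ meets at most two of the intervals
$[j,j+1)$,
\begin{align} \label{eqBracket}
|f|*\nu(t)\leq C\langle f\rangle e^{\alpha t}
\quad\text{and}\quad \langle f*\mu\rangle\leq2\langle f\rangle.
\end{align}
Suppose that $f$ is right-continuous and $\langle f\rangle<\infty$. A
right-continuous function has at most countably many discontinuities, so
$e^{-\alpha t}f(t)$ is directly Riemann integrable. Also, $f*\nu$ is
right-continuous by dominated convergence, since
$\langle\sup_{0\leq y<1}|f(\cdot+y)|\rangle<\infty$.

\subsection{Sums over a generation} \label{SecT}

Define an operator $T$ on characteristics by
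\begin{align}
T\psi(t)\coloneqq\sum_{i=1}^N\psi_i(t-X_i),
\quad\text{so that}\quad T^k\psi(t)=\sum_{|u|=k}\psi_u(t-S(u)).
\end{align}
For deterministic $f$, the characteristic $Tf=f*\xi$ is individual.

Let $\cV$ be the space of characteristics with
$\sup_{s\leq t}e^{-\vartheta s}\|\psi(s)\|_2<\infty$ for every $t$. If this
supremum is $C_t$, then Minkowski's inequality, applied given $\cF_1$, shows that
$\|T|\psi|(s)\|_2\leq C_te^{\vartheta s}\|\Xi\|_2$ for $s\leq t$. So $T$ maps $\cV$
into itself, and for $\psi\in\cV$ the series $T^k\psi(t)$ converge absolutely,
almost surely and in $L^2$. For deterministic $f\in\cV$, the series $Tf$ converges
locally uniformly on $\{\Xi<\infty\}$. It is therefore right-continuous, or
c\`adl\`ag, when $f$ is.

Given $\cF_k$, the times $S(u)$ with $|u|=k$ are known, and the corresponding
shifts $\theta_u$ are independent with law $\mathbb P$. Hence, for $\psi\in\cV$
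and $j,k\geq0$,
\begin{align}
\E[T^k\psi]&=\E[\psi]*\mu^{*k}, \label{eqMean}\\
(T^k\psi)^{(k+j)}&=T^k(\psi^{(j)}), \label{eqComm}\\
\E[(T^k\psi)^2]&=\E[\psi^2]*\mu^{*k}\quad\text{if $\psi$ is centred}. \label{eqIso}
\end{align}
Identity \eqref{eqMean} also holds for every $\psi\geq0$.

\subsection{A second moment bound and proof of Proposition \ref{PropExist}}
\label{SecL2}

\begin{lemma} \label{LemL2}
Let $\psi$ be centred and $h$-dependent, and let $\E[\psi^2]*\nu(t)<\infty$. Then
$\cZ_t^\psi$ converges unconditionally in $L^2$, and almost surely along each
admissible ordering. For every deterministic $J\subseteq\cI$,
\begin{align} \label{eqL2}
\Big\|\sum_{u\in J}\psi_u(t-S(u))\Big\|_2^2\leq(h+1)\,\E[\psi^2]*\nu(t),
\end{align}
with equality if $h=0$ and $J=\cI$.
\end{lemma}

\begin{proof}
Fix an admissible ordering, and split $\cI$ into $h+1$ classes according to $|u|$
modulo $h+1$. Suppose that $v$ precedes $u$ in the same class. Then either neither
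descends from the other, or $v$ is an ancestor of $u$ with $|u|-|v|>h$. In both
cases $\psi_v(t-S(v))$ is determined by the lives outside the subtree rooted at
$u$. Given those lives, $\psi_u(t-S(u))$ has mean zero. So the terms in each class
are martingale differences. By \eqref{eqMean}, the variances of all the terms add
up to $\E[\psi^2]*\nu(t)$. The claims follow from orthogonality and martingale
convergence within each class, and the Cauchy--Schwarz inequality across classes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropExist}]
By \ref{C2} and \eqref{eqBracket}, Lemma \ref{LemL2} applies to
$\varphi-\E[\varphi]$. The $L^1$-norms of the terms of $\cZ_t^{\E[\varphi]}$ add
up to $|\E[\varphi]|*\nu(t)$, which is finite by \ref{C1} and \eqref{eqBracket}.
\end{proof}

Our normalizing functions will be of the form
\begin{align} \label{eqb}
b(t)=(1+t^+)^de^{\alpha t/2},\quad d\geq0.
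\end{align}
For $x\geq0$, they satisfy
\begin{align} \label{eqRatio}
b(t-x)/b(t)\leq e^{-\alpha x/2}\quad\text{and}\quad
\lim_{t\to\infty}b(t-x)/b(t)=e^{-\alpha x/2}.
\end{align}
Suppose that $\psi$ is centred and $h$-dependent, with $\E[\psi^2]*\nu\leq Cb^2$.
Summing along a fixed admissible ordering makes $Y(t)\coloneqq\cZ_t^\psi$ jointly
measurable. By Lemma \ref{LemL2}, both $\psi$ and $Y$ are centred elements of
$\cV$, and $\Sigma_k\coloneqq\sum_{j<k}T^j\psi$ tends to $Y$ in $L^2$ at each
time. Let $j\to\infty$ in $\Sigma_{k+j}=\Sigma_k+T^k\Sigma_j$. By \eqref{eqIso},
\eqref{eqL2} and dominated convergence, $T^k(Y-\Sigma_j)(t)\to0$ in $L^2$, and so
\begin{align} \label{eqRec}
Y=\Sigma_k+T^kY,\quad k\geq0.
\end{align}

\subsection{Nerman's martingales}

For a root $\lambda\in\Lambda\cup\partial\Lambda$ and $i<k(\lambda)$, the function
$p(t)=t^ie^{\lambda t}$ lies in $\cV$ (we treat real and imaginary parts
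separately) and satisfies
\begin{align} \label{eqHarm}
p*\mu(t)=\partial_z^i\big(e^{zt}\hat\mu(z)\big)\big|_{z=\lambda}=p(t).
\end{align}

\begin{lemma} \label{LemNerman}
Let $p$ be a linear combination of the functions $t^ie^{\lambda t}$ with
$\lambda\in\Lambda$ and $i<k(\lambda)$. For each $t$, the limits
$\lim_{k\to\infty}T^kp(t)$ and $\lim_{s\to\infty}\sum_{u\in\mathcal C_s}p(t-S(u))$
exist in $L^2$ and coincide. Their mean is $p(t)$.
\end{lemma}

\begin{proof}
By \eqref{eqHarm}, the individual characteristic $\kappa=Tp-p$ is centred. Fix $t$
and $\gamma$ with $\alpha/2<\gamma<\min_{\lambda\in\Lambda}{\rm Re}(\lambda)$. Then
$|\kappa(x)|\leq Ce^{\gamma x}(1+\Xi)$ for $x\leq t$, so
$\E[|\kappa|^2]*\nu(t)\leq C\sum_k\hat\mu(2\gamma)^k<\infty$ by \eqref{eqbeta}.
Finitely many individuals are born by time $s$, since $\nu([0,s])<\infty$.
Telescoping gives
\begin{align*}
T^kp(t)=p(t)+\sum_{|u|<k}\kappa_u(t-S(u)),\qquad
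\sum_{u\in\mathcal C_s}p(t-S(u))=p(t)+\sum_{S(u)\leq s}\kappa_u(t-S(u)).
\end{align*}
Both tend to $p(t)+\cZ_t^\kappa$ in $L^2$, by Lemma \ref{LemL2}. For the second,
apply that lemma to $\kappa\one_{(-\infty,t-s)}$: the mean square error is
$\int_{(s,\infty)}\E[|\kappa(t-x)|^2]\nu(\dd x)$.
\end{proof}

In particular, the limits \eqref{eqW} exist. By the binomial theorem, \eqref{eqH}
says that $H_\Lambda(t)=\lim_s\sum_{u\in\mathcal C_s}P(t-S(u))$. Hence
$\E[H_\Lambda]=P$ and, in $L^2$ as $k\to\infty$,
\begin{align} \label{eqLimits}
T^kP(t)\to H_\Lambda(t)\quad\text{and}\quad
M_k\coloneqq\sum_{|u|=k}e^{-\alpha S(u)}\to W.
\end{align}

\subsection{The characteristic $\chi^{(\psi,h)}$ and the variance}

Call $\psi$ {\sl regular} if it is centred, $\langle\E[\psi^2]\rangle<\infty$, and
$t\mapsto\psi(t)$ is right-continuous in $L^2$. Regular characteristics form a
subspace of $\cV$. The maps $\psi\mapsto\psi^{(k)}$ preserve it, being
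contractions in $L^2$. So does $T$, by \eqref{eqIso} and \eqref{eqBracket}, and
because dominated convergence gives
\begin{align*}
\|T\psi(t+y)-T\psi(t)\|_2^2=\int\|\psi(t+y-x)-\psi(t-x)\|_2^2\,\mu(\dd x)\to0,
\quad\text{as } y\downarrow0.
\end{align*}

\begin{lemma} \label{LemVar}
Let $\psi$ be regular and $h$-dependent. Then
\begin{align}
\sigma_\psi^2\coloneqq\int_\G\E[(\chi^{(\psi,h)}(s))^2]e^{-\alpha s}\ell(\dd s)<\infty
\quad\text{and}\quad
\lim_{t\to\infty}e^{-\alpha t}\E[(\cZ_t^\psi)^2]=\sigma_\psi^2/\beta.
\end{align}
If $\sigma_\psi=0$, then $\cZ^\psi=\sum_{j<h}T^j(\psi^{(h-j)})$.
\end{lemma}

\begin{proof}
Write $Y=\cZ^\psi$ and
$\chi=\chi^{(\psi,h)}=\sum_{j\leq h}T^j(\psi^{(h+1-j)}-\psi^{(h-j)})$. By
\eqref{eqBracket}, we may use \eqref{eqRec}. Together with \eqref{eqComm}, it gives
$Y^{(k)}=\sum_{j<k}T^j(\psi^{(k-j)})$. Since $\psi^{(0)}=0$, and $\psi^{(i)}=\psi$
for $i>h$, it follows that
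\begin{align*}
Y^{(k+1)}-Y^{(k)}=\sum_{j=k-h}^kT^j(\psi^{(k+1-j)}-\psi^{(k-j)})=T^{k-h}\chi,
\quad\text{for } k\geq h.
\end{align*}
The martingale $Y^{(k)}(t)=\E[Y(t)\mid\cF_k]$ has orthogonal increments and tends
to $Y(t)$ in $L^2$. So, by \eqref{eqIso},
\begin{align*}
\E[Y^2]=\E[(Y^{(h)})^2]+\E[\chi^2]*\nu.
\end{align*}
Both $Y^{(h)}$ and $\chi$ are regular. Therefore the first term is
$o(e^{\alpha t})$, and \ref{R2} applies to $e^{-\alpha t}\E[\chi(t)^2]$. This gives
the limit. If $\sigma_\psi=0$, the right-continuous function $\E[\chi^2]$ vanishes
on all of $\G$, and so $Y=Y^{(h)}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limit theorem for centred characteristics} \label{SecCentred}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $\psi$ is centred and $h$-dependent, $b$ is as in \eqref{eqb}, and
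$Y=\cZ^\psi$ and $\Sigma_k$ are as in \eqref{eqRec}. For $K\geq0$, put
\begin{align}
L(K)\coloneqq\sup_{t\in\G}\,b(t)^{-2}\,\E[\psi^2\one_{\{|\psi|>Kb\}}]*\nu(t).
\end{align}

\begin{theorem} \label{ThmCentred}
Suppose that
\begin{enumerate}[label=(\textbf{\alph*})]
\item \label{Ha} $L(0)<\infty$, and $L(K)\to0$ as $K\to\infty$;
\item \label{Hb} $\E[\psi(t)^2]/b(t)^2\to0$ and $\E[(\cZ_t^\psi)^2]/b(t)^2\to c$,
as $t\to\infty$.
\end{enumerate}
Then $\cZ_t^\psi/b(t)\stto(cW)^{1/2}\mathcal N$ as $t\to\infty$, where $\mathcal N$
is standard normal and independent of $\cF$.
\end{theorem}

Let $A=(h+1)L(0)$. By Lemma \ref{LemL2}, the functions $\E[\Sigma_k^2]$ and
$V\coloneqq\E[Y^2]$ are at most $Ab^2$. The key step is the following.

\begin{lemma} \label{LemUI}
Under \ref{Ha}, the family $(Y(t)^2/b(t)^2)_{t\in\G}$ is uniformly integrable.
\end{lemma}

\begin{proof}
Suppose first that $|\psi|\leq Kb$ for some $K$, and put
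$c_k=\sup_t\|\Sigma_k(t)\|_4/b(t)$. Independent centred variables $\mathcal X_i$
satisfy
\begin{align*}
\E\Big[\Big(\sum_i\mathcal X_i\Big)^4\Big]\leq\sum_i\E[\mathcal X_i^4]
+3\Big(\sum_i\E[\mathcal X_i^2]\Big)^2,
\end{align*}
and Fatou's lemma extends this to convergent series. Apply it to $T\Sigma_k(t)$,
given $\cF_1$. By \eqref{eqRatio} and the bound $\sum_ie^{-\alpha X_i}\leq\Xi$,
\begin{align*}
\E[(T\Sigma_k(t))^4]\leq\big(\hat\mu(2\alpha)c_k^4+3A^2\E[\Xi^2]\big)b(t)^4.
\end{align*}
Since $\Sigma_{k+1}=\psi+T\Sigma_k$, we get
\begin{align}
c_{k+1}\leq\hat\mu(2\alpha)^{1/4}c_k+K+(3A^2\E[\Xi^2])^{1/4}.
\end{align}
Now $c_0=0$ and $\hat\mu(2\alpha)<1$, so $(c_k)$ is bounded. By Fatou's lemma,
$Y(t)/b(t)$ is bounded in $L^4$.

In general, let
$\psi'=\psi\one_{\{|\psi|\leq Kb\}}-\E[\psi\one_{\{|\psi|\leq Kb\}}]$. It is centred
and $h$-dependent, with $|\psi'|\leq2Kb$ and $\E[(\psi')^2]\leq\E[\psi^2]$. So
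$\cZ_t^{\psi'}/b(t)$ is bounded in $L^4$, by $C_K$ say. Moreover,
$\E[(\psi-\psi')^2]\leq\E[\psi^2\one_{\{|\psi|>Kb\}}]$. By H\"older's inequality and
Lemma \ref{LemL2}, for every event $B$ and every $t$,
\begin{align*}
\|\one_BY(t)/b(t)\|_2\leq C_K\mathbb P(B)^{1/4}+((h+1)L(K))^{1/2}.
\end{align*}
The claim follows because $L(K)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCentred}]
Fix $\delta>0$. By Lemma \ref{LemUI}, there is $K$ with
$\E[Y^2\one_{\{|Y|>Kb\}}]\leq\delta b^2$. We have
$|e^{\ii x}-1-\ii x+x^2/2|\leq\min(x^2,|x|^3)$ for real $x$, and
$|e^{-x}-1+x|\leq x^{3/2}$ for $x\geq0$. Hence, with $C_\delta=KA+A^{3/2}$,
\begin{align} \label{eqTaylor}
\big|\E[e^{\ii yY(s)}]-e^{-y^2V(s)/2}\big|\leq\delta|yb(s)|^2+C_\delta|yb(s)|^3,
\quad\text{for all } y\in\R,\ s\in\G.
\end{align}

Fix $z\in\R$, $k\geq0$ and $B\in\cF_k$. Given $\cF_k$, the terms of $T^kY(t)$ are
independent. Two products of numbers in the closed unit disc differ by at most the
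sum of the distances between corresponding factors. So \eqref{eqTaylor}, with
$y=z/b(t)$ and $s=t-S(u)$, and \eqref{eqRatio} yield
\begin{align} \label{eqProduct}
\Big|\E\big[e^{\ii zT^kY(t)/b(t)}\mid\cF_k\big]-e^{-z^2T^kV(t)/(2b(t)^2)}\Big|
\leq\sum_{|u|=k}\big(\delta z^2e^{-\alpha S(u)}+C_\delta|z|^3e^{-3\alpha S(u)/2}\big).
\end{align}

Let $t\to\infty$. We have $V\leq Ab^2$ and $\E[\psi^2]\leq Ab^2$. Thus \ref{Hb},
\eqref{eqRatio} and dominated convergence give
\begin{align*}
\frac{T^kV(t)}{b(t)^2}\to cM_k\ \text{ almost surely},\qquad
\frac{\E[(T^j\psi(t))^2]}{b(t)^2}=\frac{\E[\psi^2]*\mu^{*j}(t)}{b(t)^2}\to0
\ \text{ for each } j.
\end{align*}
By the second limit and \eqref{eqRec}, $(Y(t)-T^kY(t))/b(t)\to0$ in $L^2$.
Integrating \eqref{eqProduct} over $B$, we obtain
\begin{align*}
\limsup_{t\to\infty}\big|\E[\one_Be^{\ii zY(t)/b(t)}]-\E[\one_Be^{-z^2cM_k/2}]\big|
\leq\delta z^2+C_\delta|z|^3\hat\mu(3\alpha/2)^k.
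\end{align*}
Keep $B$ fixed, let $k\to\infty$, and then let $\delta\to0$. By \eqref{eqbeta} and
\eqref{eqLimits},
\begin{align*}
\E[\one_Be^{\ii zY(t)/b(t)}]\to\E[\one_Be^{-z^2cW/2}]
=\E[\one_Be^{\ii z(cW)^{1/2}\mathcal N}].
\end{align*}
This holds for all $B$ in the algebra $\bigcup_k\cF_k$, which generates $\cF$. By
approximation of $\one_B$ in $L^1$, it holds for all $B\in\cF$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main result} \label{SecProof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\varphi$ be as in Theorem \ref{ThmMain}. Each of $\varphi$, $m$, $P$, $Q$ and
$r$ lies in $\cV$. By \eqref{eqMean}, $m=\E[\varphi]*\nu$, so
$m=\E[\varphi]+m*\mu$. By \eqref{eqHarm}, the function $g\coloneqq m-P$ solves the
same equation, and $Q*\mu=Q$. Hence the three characteristics
\begin{align} \label{eqEta}
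\eta\coloneqq\varphi+Tg-g,\qquad \zeta\coloneqq\one_{[0,\infty)}(TQ-Q),\qquad
\psi\coloneqq\eta-\zeta
\end{align}
are centred. They are $h$-dependent, and $\zeta$ is individual. We apply Theorem
\ref{ThmCentred} to $\psi$ in \S\ref{SecPsi} and to $\zeta$ in \S\ref{SecZeta}, and
conclude in \S\ref{SecEnd}.

\subsection{The regular part} \label{SecPsi}

\begin{lemma} \label{LemPsi}
The characteristic $\psi$ is regular, and
$e^{-\alpha t/2}\cZ_t^\psi\stto\sigma_\psi(W/\beta)^{1/2}\mathcal N$.
\end{lemma}

\begin{proof}
Put $G=Tg-\one_{[0,\infty)}TQ$, so that $\psi=(\varphi-\E[\varphi])+(G-\E[G])$. By
\ref{E1}, $g=q+\one_{[0,\infty)}Q$, where $q=r-\one_{(-\infty,0)}P$. Therefore
\begin{align*}
G(t)=\sum_{i=1}^Nq(t-X_i)-\one_{\{t\geq0\}}\sum_{i=1}^N\one_{\{X_i>t\}}Q(t-X_i).
\end{align*}
The exponents in $P$ have real part larger than $\alpha/2$, so $|q|\leq Cw$. Also,
\begin{align*}
w(t-x)\leq2(1+x^2)e^{-\alpha x/2}w(t)\leq Ce^{-\vartheta x}w(t),
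\quad\text{for } x\geq0.
\end{align*}
For the second sum, $|Q(s)|\leq Ce^{\vartheta s}$ when $s<0$, and
$e^{\vartheta t}\leq Cw(t)$ when $t\geq0$. Altogether,
\begin{align} \label{eqG}
|G(t)|\leq Cw(t)\,\Xi,\quad\text{for all } t\in\G.
\end{align}
Since $\langle w^2\rangle<\infty$, \ref{C2} and \eqref{eqG} give
$\langle\E[\psi^2]\rangle<\infty$. By \ref{C3} and \eqref{eqG}, the family
$(\psi(t)^2)_t$ is uniformly integrable on bounded intervals.

The paths of $\varphi$ are right-continuous, so by \ref{C3} it is right-continuous
in $L^2$. Hence $\E[\varphi]$ is right-continuous. By \S\ref{SecRenewal} and
\S\ref{SecT}, so are $m$, $g$ and almost all paths of $G$. By \eqref{eqG}, $G$ is
right-continuous in $L^2$. Thus $\psi$ is regular.

Take $d=0$ in \eqref{eqb}. By \eqref{eqBracket},
$L(K)\leq C\langle\E[\psi^2\one_{\{|\psi|>Kb\}}]\rangle$. The series on the right
is finite for $K=0$, and each of its terms decreases to $0$ as $K\to\infty$, by
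local uniform integrability. This proves condition \ref{Ha} of Theorem
\ref{ThmCentred}. Condition \ref{Hb} holds with $c=\sigma_\psi^2/\beta$, by
$\langle\E[\psi^2]\rangle<\infty$ and Lemma \ref{LemVar}.
\end{proof}

\subsection{The roots on the critical line} \label{SecZeta}

\begin{lemma} \label{LemZeta}
If $n=-1$, then $\zeta=0$. If $n\geq0$, then $\E[\zeta^2]*\nu$ is finite and
\begin{align}
\Big(\frac{\rho_n^2\,t^{2n+1}}{2n+1}\Big)^{-1/2}e^{-\alpha t/2}\cZ_t^\zeta
\stto(W/\beta)^{1/2}\mathcal N.
\end{align}
\end{lemma}

\begin{proof}
Expanding $Q(t-X_l)$ by the binomial theorem, and using $Q=\E[TQ]$, we find that
\begin{align} \label{eqZeta}
e^{-\alpha t/2}\zeta(t)=\sum_{\lambda\in\partial\Lambda}\sum_{j<k(\lambda)}
t^je^{\ii t\,{\rm Im}(\lambda)}\big(R_{\lambda,j}-\E[R_{\lambda,j}]\big),
\quad\text{for } t\geq0.
\end{align}
The terms with $j>n$ vanish almost surely, which settles the case $n=-1$.

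Let $n\geq0$, and take $d=n+\frac12$ in \eqref{eqb}. Since
$|R_{\lambda,j}|\leq C\Xi$, there is $R\in L^2$ such that
$|\zeta(t)|\leq R(1+t)^ne^{\alpha t/2}\leq Rb(t)$ for $t\geq0$. In particular,
$\E[\zeta(t)^2]=o(b(t)^2)$. By \ref{R1}, for $t\geq0$,
\begin{align*}
\E[\zeta^2\one_{\{|\zeta|>Kb\}}]*\nu(t)
\leq\E[R^2\one_{\{R>K\}}](1+t)^{2n}e^{\alpha t}U([0,t])
\leq C\,\E[R^2\one_{\{R>K\}}]\,b(t)^2.
\end{align*}
The left side vanishes for $t<0$. So $\zeta$ satisfies condition \ref{Ha} of Theorem
\ref{ThmCentred}.

It remains to find the variance. For real $t\geq0$, let $v(t)$ be the mean squared
modulus of the right side of \eqref{eqZeta}. The case $h=0$ of Lemma \ref{LemL2}
gives
\begin{align} \label{eqVarZeta}
e^{-\alpha t}\E[(\cZ_t^\zeta)^2]=\int_{[0,t]}v(t-x)U(\dd x).
\end{align}
The function $v(s)$ is $\rho_n^2s^{2n}$ plus a combination of functions
$s^je^{\ii ys}$ with either $j<2n$, or $j=2n$ and $y\neq0$. In the lattice case,
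$|y|<2\pi$. Each of these functions has $\ell$-integral $O(t^{2n})$ over $[0,t]$;
when $j=2n$, integrate or sum by parts. Hence, for $t\in\G$,
\begin{align*}
\int_{[0,t]}v(t-x)\ell(\dd x)=\int_{[0,t]}v\,\dd\ell
=\frac{\rho_n^2\,t^{2n+1}}{2n+1}+O(t^{2n}).
\end{align*}
By integration by parts, replacing $U$ by $\ell/\beta$ in \eqref{eqVarZeta} causes
the error
\begin{align*}
v(0)\big(D(t)-D_\infty\big)+D_\infty v(t)
+\int_0^tv'(t-x)\big(D(x)-D_\infty\big)\dd x.
\end{align*}
This is $o(t^{2n+1})$ by \ref{R3}, since $|v|+|v'|\leq C(1+t)^{2n}$ on $[0,t]$. Thus
\ref{Hb} holds with $c=\rho_n^2/((2n+1)\beta)$, and Theorem \ref{ThmCentred}
applies.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}} \label{SecEnd}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By \eqref{eqEta}, the sum of $\eta$ over the first $k$ generations telescopes:
\begin{align*}
\sum_{j<k}T^j\eta=\sum_{j<k}T^j\varphi+T^km-T^kP-g.
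\end{align*}
Fix $t\geq0$ and let $k\to\infty$. The two sums tend in $L^1$ to
$\cZ_t^\psi+\cZ_t^\zeta$ and $\cZ_t^\varphi$, by Lemma \ref{LemL2} and Proposition
\ref{PropExist}. Next,
$\E[|T^km(t)|]\leq\sum_{j\geq k}|\E[\varphi]|*\mu^{*j}(t)\to0$, and
$T^kP(t)\to H_\Lambda(t)$ by \eqref{eqLimits}. Since $g(t)=Q(t)+r(t)$, we obtain
\begin{align} \label{eqKey}
\cZ_t^\varphi-H(t)=\cZ_t^\psi+\cZ_t^\zeta+r(t),\quad\text{almost surely}.
\end{align}
Put $\sigma=\sigma_\psi$, and recall that $r(t)=o(e^{\alpha t/2})$.

Suppose that $n\geq0$. Then $a_t^2\sim\rho_n^2t^{2n+1}/(2n+1)\to\infty$, whereas
$e^{-\alpha t/2}\cZ_t^\psi$ is bounded in $L^2$. So \ref{Main2} follows from
\eqref{eqKey} and Lemma \ref{LemZeta}.

Suppose that $n=-1$. Then $\zeta=0$ and $a_t=\sigma$. Moreover, $\psi=\eta$ differs
from $\varphi+g*\xi$ by a deterministic function, and $g=m-\E[H_\Lambda]$. This
proves \eqref{eqSigma}. If $\sigma>0$, then \ref{Main2} follows from \eqref{eqKey}
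and Lemma \ref{LemPsi}.

Finally, suppose that $n=-1$ and $\sigma=0$. Put
\begin{align*}
p\coloneqq g-r=\one_{[0,\infty)}Q-\one_{(-\infty,0)}P
\quad\text{and}\quad\phi\coloneqq p-Tp.
\end{align*}
Then $\phi$ is individual and c\`adl\`ag, and $\psi=\varphi-\phi+Tr-r$. Hence
$\psi^{(k)}=\varphi^{(k)}-\phi+Tr-r$ for $k\geq1$. The last assertion of Lemma
\ref{LemVar} gives, after telescoping,
\begin{align*}
\cZ^\psi+r=\sum_{j<h}T^j(\varphi^{(h-j)}-\phi)+T^hr.
\end{align*}
Together with \eqref{eqKey}, this is \eqref{eqDeg}, which proves \ref{Main1}.
\end{proof}

\end{document}
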